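# Slope filtrations and $p$-adic local monodromy from the Hahn–Banach theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Kedlaya's slope filtration theorem and of the $p$-adic local monodromy theorem, for an arbitrary residue field and an arbitrary Frobenius lift. The first step of the slope filtration is spanned by the sections of least growth near the boundary of the annulus. Such sections exist by the Hahn–Banach theorem and a determinant inequality. No extended Robba ring, classification theorem or descent of the filtration is needed. We also prove the unit-root case of the monodromy theorem, so no result on $p$-adic differential equations is assumed.

## 1. Introduction

### 1.1. The theorems

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $\mathcal O$, uniformizer $\pi$, and residue field $k$ of characteristic $p>0$. We do not assume that $k$ is perfect. Normalize $|p|=p^{-1}$, and take logarithms to base $p$.

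For a formal series $f=\sum_{d\in\mathbb Z}c_dt^d$ over $K$ and $\rho\ge0$, put
$$|f|_\rho=\sup_d|c_d|\,p^{-d\rho}\in[0,\infty].$$
The norm of a vector or matrix is the largest norm of an entry.

Let $\mathcal R^r$ be the ring of series such that $|c_d|p^{-d\rho}\to0$ as $d\to\pm\infty$ for every $\rho\in(0,r]$. The *Robba ring* is $\mathcal R=\bigcup_{r>0}\mathcal R^r$. Its subrings $\mathcal R^{\rm bd}$ and $\mathcal R^{\rm int}$ are defined by $|f|_0<\infty$ and $|f|_0\le1$. In [K04] these three rings are called $\Gamma_{\rm an,con}$, $\Gamma_{\rm con}[1/p]$ and $\Gamma_{\rm con}$.

Fix a power $q>1$ of $p$ and a Frobenius lift
$$\varphi\Big(\sum c_dt^d\Big)=\sum\varphi(c_d)\varphi(t)^d .$$
Here $\varphi|_K$ is an isometric endomorphism lifting the $q$-th power map of $k$, and $\varphi(t)\in t^q+\pi\mathcal R^{\rm int}$.

A *$\varphi$-module* is a finite free $\mathcal R$-module $M$ with a $\varphi$-semilinear map $\Phi$ whose matrix is invertible. A nonzero $\varphi$-module is *pure of slope $s$* if, for some integers $a>0$ and $b$ with $s=b/a$, the map $p^{-b}\Phi^a$ has matrix in $\mathrm{GL}_n(\mathcal R^{\rm int})$ in some basis. We call this a *pure basis*. The same basis works for all positive multiples of $(a,b)$.

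A *bounded form* of $M$ is a $\Phi$-stable $\mathcal R^{\rm bd}$-subspace $N$ with $N\otimes_{\mathcal R^{\rm bd}}\mathcal R=M$. Its *generic slopes* are its Dieudonné–Manin slopes over the valued field $(\mathcal R^{\rm bd},|\cdot|_0)$. These are the valuations of the eigenvalues of $\Phi$ on a basis of eigenvectors over a suitable valued extension field.

**Theorem A (slope filtration).** *Every $\varphi$-module $M$ has a unique filtration $0=M_0\subset\dots\subset M_l=M$ by saturated $\varphi$-submodules whose quotients $M_i/M_{i-1}$ are pure of slopes $s_1<\dots<s_l$. Each $M_i/M_{i-1}$ has a unique bounded form $N_i$ with all generic slopes equal to $s_i$.*

Put $\theta=t\,d/dt$ and $\lambda=\theta(\varphi(t))/\varphi(t)\in\pi\mathcal R^{\rm int}$, so that $\theta\varphi=\lambda\varphi\theta$. A *$(\varphi,\nabla)$-module* is a $\varphi$-module with a compatible connection $\nabla=\Theta\otimes dt/t$. This means that $\Theta:M\to M$ is additive and
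$$\Theta(fv)=\theta(f)v+f\Theta v,\qquad \Theta\Phi=\lambda\Phi\Theta .$$
A *finite unramified extension* of $\mathcal R^{\rm int}$ is a finite étale $\mathcal R^{\rm int}$-algebra that is local.

**Theorem B (local monodromy).** *If $M$ is a $(\varphi,\nabla)$-module, the $M_i$ and $N_i$ are stable under $\Theta$. There is a finite unramified extension $S$ of $\mathcal R^{\rm int}$ such that every $N_i\otimes_{\mathcal R^{\rm int}}S$ has a basis killed by $\Theta$. In particular, $M$ is quasi-unipotent.*

These statements contain Theorems 1.2 and 1.1 of [K04], respectively.

### 1.2. Previous proofs

Theorem B was conjectured by Crew [Cr] and proved independently by André [A], Mebkhout [Me] and Kedlaya [K04]. The proofs known to me follow three routes.

1. **Differential equations.** André and Mebkhout use the Christol–Mebkhout structure theory. So does [K22, Chapter 22], which also treats non-discrete coefficient fields.

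2. **Slopes.** Kedlaya proves Theorem A and then applies Tsuzuki's theorem [T], which is the unit-root case of Theorem B. He simplified the proof of Theorem A in [K05] and again in [K08]. The last of these is the simplest proof I know. It constructs an extended Robba ring of generalized power series, proves a theorem of Dieudonné–Manin type over that ring, and returns to $\mathcal R$ by faithfully flat descent. The classification also has geometric proofs, using $p$-divisible groups [FF] or diamonds [FS]. One must still descend from these to $\mathcal R$.

3. **Analytic stacks.** A recent proof of the monodromy theorem uses analytic de Rham stacks of Fargues–Fontaine curves [ABLRS].

### 1.3. What is new

The new contribution is a proof of Theorem A that uses only Laurent series in $t$ over $K$.

We measure a section $v\in M$ by the size of its coordinates in the basis $\Phi^m(e_1),\dots,\Phi^m(e_n)$ on the circle $|t|=p^{-r/q^m}$. Theorem 3.1 says that some nonzero section grows with $m$ no faster than the determinant predicts. Its proof consists of three short lemmas, and it replaces the extended ring, the classification and the descent. Theorem A then follows from Cramer's rule and a geometric series. The proof identifies $N_1$ as the set of sections of least growth, which also makes its stability under the connection immediate.

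Several ideas have precedents.

- Growth of solutions of differential equations was related to Frobenius slopes by Dwork, Chiarellotto–Tsuzuki and Ohkubo; see [O].
- Lemma 3.4 is a nonarchimedean analogue of a determinant inequality from the Szegő–Wiener–Masani theory of matrix weights.
- Lemma 4.5 is a version of the argument of [K08, Proposition 1.2.6].
- Section 5 reproves Tsuzuki's theorem, of which Christol [Ch] gave another proof. It uses the Frobenius antecedents of Christol–Dwork [CD] in an explicit form. I claim no novelty for that method.

We do not reprove the classification over extended Robba rings, since neither theorem requires it.

## 2. Preliminaries

We use four classical results. The last two are needed only for Theorem B.

- **Hahn–Banach** (Ingleton; see [S, Proposition 9.2]). Let $\nu$ be an ultrametric seminorm on a $K$-vector space. A linear form on a subspace that is bounded by $\nu$ extends to a linear form on the whole space that is bounded by $\nu$. This applies because $K$ is spherically complete.

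- **Lazard's theorem** ([L]; see [Cr, §4]). The ring $\mathcal R$ is a Bézout domain. Hence finite locally free modules are free, and a saturated submodule of a finite free module is free with free quotient.

- **Hensel's lemma for $\mathcal R^{\rm int}$** ([Ma]; see [Cr, §4]). The ring $\mathcal R^{\rm int}$ is henselian.

- **Lang's theorem** (see [Ka, §4.1]). Let $F$ be a separably closed field of characteristic $p$, and let $Q>1$ be a power of $p$. For every $C\in\mathrm{GL}_n(F)$ there is $U\in\mathrm{GL}_n(F)$ with $CU^{(Q)}=U$, where $U^{(Q)}$ is the entrywise $Q$-th power.

We also use the following elementary facts about Laurent series. The ring $\mathcal R^{\rm int}$ is a discrete valuation ring with uniformizer $\pi$, residue field $k((t))$ and fraction field $\mathcal R^{\rm bd}$. The units of $\mathcal R$ are the nonzero elements of $\mathcal R^{\rm bd}$.

The norms $|\cdot|_\rho$ are multiplicative on $\mathcal R^r$ for $0<\rho\le r$. For $0\ne f\in\mathcal R^r$, the function $\log|f|_\rho$ is convex in $\rho$, and $|f|_\rho\to|f|_0\in(0,\infty]$ as $\rho\to0$. By convexity, for each matrix $X$ over $\mathcal R^r\cap\mathcal R^{\rm bd}$ there is $c\ge0$ with
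$$|X|_\rho\le|X|_0\,p^{c\rho}\qquad(0\le\rho\le r).\tag{1}$$

Choose $r_*>0$ such that $\varphi(t)\in\mathcal R^{r_*}$ and $|\varphi(t)/t^q-1|_\rho<1$ for $0\le\rho\le r_*$. For $r\le r_*$, the map $\varphi$ sends $\mathcal R^r$ into $\mathcal R^{r/q}$, and
$$|\varphi(f)|_{\rho/q}=|f|_\rho\qquad(f\in\mathcal R^r,\ 0\le\rho\le r).\tag{2}$$

**Linear forms are series.** Let $\ell$ be a $K$-linear form on row vectors over $\mathcal R^r$ that is bounded for $|\cdot|_r$. Associate to it the formal column vector $v$ with entries
$$v_l=\sum_d\ell(t^{-d}e_l)\,t^d,$$
where $e_1,\dots,e_n$ are the standard vectors. Then $|v|_r<\infty$. Since Laurent polynomials are dense, $\ell(x)$ is the constant term of $xv$. For a matrix $C$ over $\mathcal R^r$, the coefficients of $Cv$ are therefore the numbers $\ell(t^{-d}e_lC)$. It follows that
$$|\ell(xC)|\le\gamma|x|_r\ \text{ for all }x\quad\Longrightarrow\quad|Cv|_r\le\gamma.\tag{3}$$
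The same holds with rows and columns exchanged.

## 3. A section of small growth

Let $n\ge1$, $0<r\le r_*$ and $A\in\mathrm{GL}_n(\mathcal R^r)$. Put
$$r_m=r/q^m,\qquad A_m=A\,\varphi(A)\cdots\varphi^{m-1}(A),\qquad B=A^{-1},\qquad B_m=A_m^{-1}.$$
Thus $B_0=I$ and $B_{i+j}=\varphi^j(B_i)B_j$. Put $\delta=|\det B|_0^{1/n}$.

By (2), $|\det B_m|_{r_m}=\prod_{i=1}^m|\det B|_{r_i}$, and likewise for $A$. Since $\sum r_i<\infty$, inequality (1) gives
$$|\det B_m|_{r_m}=O(\delta^{nm}),\qquad|\det A_m|_{r_m}=O(\delta^{-nm}).\tag{4}$$

**Theorem 3.1.** *There is a nonzero column $v\in\mathcal R^n$ with $|B_mv|_{r_m}=O(\delta^m)$ as $m\to\infty$.*

If there were none, duality would give a finite partition of unity. Its Frobenius translates would force all polynomial vectors to grow faster than $\delta^m$, which (4) forbids. The next three lemmas carry this out.

**Lemma 3.2.** *Suppose there is no $v$ as in Theorem 3.1. Then for every $\varepsilon>0$ there are $L\ge1$ and matrices $Y_i$ over $\mathcal R^{r_i}$ such that*
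$$I=\sum_{i=0}^LY_iB_i,\qquad|Y_i|_{r_i}\le\varepsilon\delta^{-i}.\tag{5}$$

*Proof.* For a row $x\in\mathcal R^n$, put
$$\nu(x)=\inf\,\max_i\,\delta^i|y_i|_{r_i},$$
where the infimum is over all finite expressions $x=\sum y_iB_i$ with $y_i$ a row over $\mathcal R^{r_i}$. Such expressions exist, since $x=(xA_i)B_i$ for large $i$. The function $\nu$ is an ultrametric seminorm. It suffices to show that $\nu(e_l)=0$ for every $l$.

If some $\nu(e_l)>0$, Hahn–Banach gives a linear form $\ell$ with $|\ell|\le\nu$ and $\ell(e_l)\ne0$. For every $i$ and every row $x$ over $\mathcal R^{r_i}$, we have
$$|\ell(xB_i)|\le\delta^i|x|_{r_i}.$$
Replacing $x$ by $xA_i$ shows that $\ell$ is bounded for $|\cdot|_{r_i}$.

The formal column $v$ associated with $\ell$ is nonzero and does not depend on $i$. It has $|v|_{r_i}<\infty$ for all $i$, so it converges for $0<\rho<r$ and lies in $\mathcal R^n$. By (3), $|B_iv|_{r_i}\le\delta^i$ for all $i$. This contradicts the hypothesis. ∎

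**Lemma 3.3.** *Under the same hypothesis, there are positive numbers $\gamma_m\to\infty$ such that*
$$|B_mv|_{r_m}\ge\gamma_m\delta^m|v(0)|\qquad\text{for all }v\in K[t]^n.$$

*Proof.* Choose $c\ge0$ such that $|A|_\rho,|B|_\rho\le p^c$ for $\rho=r_0$ and $\rho=r_1$. Fix an identity (5) with $\varepsilon=p^{-4c}/2$.

Let $v\ne0$ be a polynomial vector. Put $w_j=B_jv$ and $\beta_j=\log|w_j|_{r_j}$. Let $d_j$ be the exponent of a term of $w_j$ that attains the norm $|w_j|_{r_j}$. That term alone gives
$$\log|w_j|_\rho\ge\beta_j+d_j(r_j-\rho).$$

*Step 1: the exponents $d_j$ are not too negative.* We have $w_{j+1}=\varphi^j(B)w_j$. By (2), $\log|w_{j+1}|_\rho$ and $\log|w_j|_\rho$ differ by at most $c$ at both $\rho=r_{j+1}$ and $\rho=r_j$. These two comparisons give, respectively, the two inequalities
$$d_j(r_j-r_{j+1})-c\ \le\ \beta_{j+1}-\beta_j\ \le\ d_{j+1}(r_j-r_{j+1})+c.$$
Since $r_j-r_{j+1}=(q-1)r_{j+1}$, it follows that $d_{j+1}r_{j+1}\ge d_jr_j/q-2c$. Also $d_0\ge0$, because $v$ is a polynomial. Induction and the left inequality now give
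$$d_jr_j\ge-4c,\qquad\beta_{j+1}\ge\beta_j-5c.\tag{6}$$
Put $\alpha_j=\delta^{-j}|w_j|_{r_j}>0$ and $\eta=\min(1,p^{-5c}/\delta)$. Then $\alpha_{j+1}\ge\eta\alpha_j$.

*Step 2: $\alpha_j$ doubles within $L$ steps.* Apply $\varphi^j$ to (5) and multiply on the right by $w_j$. This gives
$$w_j=\sum_{i=0}^L\varphi^j(Y_i)\,w_{j+i}.$$
Compare coefficients of $t^{d_j}$. On the left, the coefficient has norm $\delta^j\alpha_jp^{d_jr_j}$. The $i$-th summand on the right has $|\cdot|_{r_{j+i}}$-norm at most $\varepsilon\delta^j\alpha_{j+i}$. Its coefficient therefore has norm at most $\varepsilon\delta^j\alpha_{j+i}p^{d_jr_{j+i}}$. Using (6), we obtain
$$\alpha_j\le\varepsilon\max_{0\le i\le L}\alpha_{j+i}\,p^{-d_j(r_j-r_{j+i})}\le\tfrac12\max_{0\le i\le L}\alpha_{j+i}.$$
So for each $j$ there is $j'$ with $j<j'\le j+L$ and $\alpha_{j'}\ge2\alpha_j$.

Start at $0$, make such jumps, and stop at the last index $j\le m$. Then $j>m-L$, so at least $m/L-1$ jumps have been made. Hence
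$$\alpha_m\ge\eta^L\alpha_j\ge\eta^L2^{m/L-1}\alpha_0\ge\eta^L2^{m/L-1}|v(0)|.$$
Neither $\eta$ nor $L$ depends on $v$. ∎

**Lemma 3.4.** *Let $\rho,\gamma>0$ and $C\in\mathrm{GL}_n(\mathcal R^\rho)$. If $|Cv|_\rho\ge\gamma|v(0)|$ for all $v\in K[t]^n$, then $|\det C|_\rho\ge\gamma^n$.*

*Proof.* By Hahn–Banach, each coordinate of the map $v\mapsto v(0)$ extends to a linear form on columns over $\mathcal R^\rho$ bounded by $\gamma^{-1}|Cv|_\rho$. Let $W$ be the matrix whose rows are the series associated with these $n$ forms. Their values on polynomials show that $W$ is a power series with $W(0)=I$. We have $|W|_\rho<\infty$, and (3) gives $|WC^{-1}|_\rho\le\gamma^{-1}$.

The series for which $|c_d|p^{-d\rho}$ is bounded and tends to $0$ as $d\to-\infty$ form a commutative ring, on which $|\cdot|_\rho$ is submultiplicative. This ring contains the entries of $W$ and $C^{\pm1}$. As $\det W$ has constant term $1$,
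$$1\le|\det W|_\rho\le|\det(WC^{-1})|_\rho\,|\det C|_\rho\le\gamma^{-n}|\det C|_\rho.\qquad∎$$

*Proof of Theorem 3.1.* If there is no such $v$, Lemmas 3.3 and 3.4 give $|\det B_m|_{r_m}\ge\gamma_m^n\delta^{nm}$ with $\gamma_m\to\infty$. This contradicts (4). ∎

## 4. The slope filtration

Let $M$ be a $\varphi$-module of rank $n\ge1$. Choose a basis, so that $\Phi v=A\varphi(v)$ on columns. Put
$$\deg M=-\log|\det A|_0,\qquad\mu(M)=\deg M/n.$$
These do not depend on the basis, since $\varphi$ preserves $|\cdot|_0$.

If $N$ is a saturated $\Phi$-stable submodule, we can take $A$ block triangular. Thus $N$ and $M/N$ are $\varphi$-modules, and $\deg M=\deg N+\deg M/N$. The saturation of a $\Phi$-stable submodule is $\Phi$-stable, because $\varphi$ is injective.

Choose $r\in q^{\mathbb Z}$ with $r\le r_*$ and $A\in\mathrm{GL}_n(\mathcal R^r)$. For $v\in M$ and large $m$, put $\|v\|_m=|B_mv|_{r_m}$. For real $s$, define
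$$M(s)=\{v\in M:\ \|v\|_m=O(p^{sm})\}.$$
For large $m$ we have
$$\|fv\|_m=|f|_{r_m}\|v\|_m,\qquad\|\Phi v\|_{m+1}=\|v\|_m.\tag{7}$$
So $M(s)$ is a $\Phi$-stable $\mathcal R^{\rm bd}$-subspace. Theorem 3.1 says that
$$M(\mu(M))\ne0.\tag{8}$$

**Lemma 4.1.** *The space $M(s)$ does not depend on the choices. A morphism $M\to M'$ maps $M(s)$ into $M'(s)$. If $N\subset M$ is a saturated $\varphi$-submodule, then $N(s)=N\cap M(s)$.*

*Proof.* Replacing $r$ by $r/q$ replaces $\|v\|_m$ by $|B_mv|_{r_{m+1}}$. This is within a constant factor of $\|v\|_{m+1}=|\varphi^m(B)B_mv|_{r_{m+1}}$. So we may shrink $r$ freely.

The matrix $X$ of a morphism satisfies $B'_mX=\varphi^m(X)B_m$. For small $r$, this gives $\|Xv\|_m\le|X|_r\|v\|_m$. If $X$ has a left inverse $Y$ over $\mathcal R$, it also gives $\|v\|_m\le|Y|_r\|Xv\|_m$. The second bound applies to a change of basis and to a saturated inclusion. ∎

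**Lemma 4.2.** *If $M$ is pure of slope $s$, then $\mu(M)=s$, the space $M(s)$ is the $\mathcal R^{\rm bd}$-span of any pure basis, and $M(s')=0$ for $s'<s$.*

*Proof.* Use a pure basis, so that $C=p^{-b}A_a\in\mathrm{GL}_n(\mathcal R^{\rm int})$. Taking determinants gives $\mu(M)=s$. For $m=al+j$ with $0\le j<a$, we have
$$A_m=p^{bl}\,C\,\varphi^a(C)\cdots\varphi^{a(l-1)}(C)\,\varphi^{al}(A_j).$$
By (1), (2) and $\sum r_i<\infty$, we get $|A_m|_{r_m}=O(p^{-sm})$. Inverting the product gives $|B_m|_{r_m}=O(p^{sm})$ in the same way. Hence $\|v\|_m$ is within a constant factor of $p^{sm}|v|_{r_m}$. The remaining assertions follow, since $|v|_{r_m}\to|v|_0$. ∎

**Lemma 4.3.** *Suppose $M(s)$ contains $n=\operatorname{rank}M$ vectors $v_1,\dots,v_n$ that are independent over $\mathcal R$. Then $\mu(M)\le s$. If equality holds, $M$ is pure.*

*Proof.* Put $f=\det(v_1,\dots,v_n)\ne0$. Since $f=\det A_m\cdot\det(B_mv_1,\dots,B_mv_n)$, estimate (4) gives
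$$|f|_{r_m}=O\big(p^{nm(s-\mu(M))}\big).$$
The left side tends to $|f|_0>0$, so $\mu(M)\le s$.

Suppose equality holds. Then $f$ is bounded, hence a unit, so the $v_i$ form a basis of $M$. Let $N$ be their $\mathcal R^{\rm bd}$-span. For $v=\sum f_iv_i\in N$, put
$$\|v\|=\limsup_m\,p^{-sm}\|v\|_m.$$
Clearly $\|v\|\le\max_i|f_i|_0\|v_i\|$. Conversely, apply the determinant estimate to $f_if=\det(v_1,\dots,v,\dots,v_n)$. It bounds $|f_i|_0$ by a constant times $\|v\|$. So $\|\cdot\|$ is a norm on $N$ equivalent to the coordinate norm.

Write $s=b/a$ and $\Psi=p^{-b}\Phi^a$. The same determinant estimate shows that every vector of $M(s)$ has bounded coordinates $f_i$, so $N=M(s)$. By (7), $\Psi$ preserves $N$ and its norm.

The unit ball is therefore a $\Psi$-stable lattice over the discrete valuation ring $\mathcal R^{\rm int}$. In a basis of this lattice, the matrix of $\Psi$ is integral, and its determinant has valuation $a\deg M-nb=0$. This is a pure basis. ∎

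**Corollary 4.4.** *Every nonzero $\varphi$-module $M$ has a saturated pure submodule of slope at most $\mu(M)$.*

*Proof.* Put $s=\mu(M)$, and let $N$ be the saturation of the $\mathcal R$-span of $M(s)$. It is nonzero by (8). Lemmas 4.1 and 4.3 show that either $N$ is pure of slope $s$, or $\mu(N)<s$. In the second case $N\ne M$, so $N$ has smaller rank, and we apply induction to $N$. ∎

**Lemma 4.5.** *An extension of two pure modules of slope $s$ is pure of slope $s$.*

*Proof.* For suitable $a,b$ and a suitable basis, the matrix of $p^{-b}\Phi^a$ is
$$\begin{pmatrix}C&Z\\0&D\end{pmatrix},$$
with $C$ and $D$ invertible over $\mathcal R^{\rm int}$. Changing basis by $\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$ replaces $Z$ by $Z'=Z+C\varphi^a(X)-XD$. It suffices to make $Z'$ bounded. Rescaling the first block of the basis by a power of $p$ then makes it integral.

By (1), there is $c\ge0$ such that $|C|_\rho|D^{-1}|_\rho\le p^{c\rho}$ for small $\rho$. Fix an integer $h>c$, and let $[\,\cdot\,]_{\ge h}$ keep the terms of exponent at least $h$. On matrices over $\mathcal R$ having only such terms, put
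$$T(X)=[C\varphi^a(X)D^{-1}]_{\ge h}.$$
For all small $\rho>0$,
$$|T(X)|_\rho\le p^{c\rho}|X|_{q^a\rho}\le p^{(c-h)\rho}|X|_\rho.$$
So $X=\sum_{j\ge0}T^j\big([ZD^{-1}]_{\ge h}\big)$ converges to a matrix over $\mathcal R$. For this $X$ we have $[Z'D^{-1}]_{\ge h}=0$. An element of $\mathcal R$ whose exponents are bounded above lies in $\mathcal R^{\rm bd}$, so $Z'$ is bounded. ∎

### Proof of Theorem A

*Existence.* Let $M\ne0$. Repeated use of Corollary 4.4 gives a filtration with pure quotients, whose slopes come in some order. By Lemmas 4.1 and 4.2, $M(s)=0$ when $s$ is less than all these slopes. So the slopes of the saturated pure submodules of $M$ are bounded below. They also have bounded denominators.

Choose a saturated pure submodule $M_1$ of least slope $s_1$, and of largest rank among those of that slope. By induction, $M/M_1$ has a filtration of the required kind. If $M_1\ne M$, let $M_2/M_1$ be its first step, of slope $s_2$.

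If $s_2<s_1$, then $\mu(M_2)<s_1$, and Corollary 4.4 contradicts the minimality of $s_1$. If $s_2=s_1$, then Lemma 4.5 contradicts the maximality of the rank. Hence $s_2>s_1$.

*Uniqueness.* For any filtration as in the theorem, Lemmas 4.1 and 4.2 give $M(s)=M_1(s)$ for $s\le s_1$. Therefore
$$s_1=\min\{s:M(s)\ne0\},\qquad M_1=\mathcal R\cdot M(s_1).\tag{9}$$
Now apply induction to $M/M_1$.

*Bounded forms.* Let $M$ be pure of slope $s=b/a$, with $\Psi=p^{-b}\Phi^a$ invertible over $\mathcal R^{\rm int}$ in some basis. By Lemma 4.2, that basis spans the bounded form $M(s)$. The map $\Psi$ preserves the coordinate norm after any isometric extension of scalars. So all generic slopes of $M(s)$ equal $s$.

Conversely, let $N$ be a bounded form with all generic slopes $s$. Take the coordinate norm in a basis of eigenvectors over an extension field, and restrict it to $N$. This norm is preserved by $\Psi$ and is equivalent to a coordinate norm on $N$. As in the last paragraph of the proof of Lemma 4.3, its unit ball has a pure basis. By Lemma 4.2, $N=M(s)$. ∎

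**Remark.** Sections 3 and 4 use only that $\varphi|_K$ is isometric and that $q\ge2$. They therefore also prove the existence and uniqueness of the pure filtration for the relative Frobenius lifts of [K08] over $K$.

## 5. Local monodromy

Iterating $\Theta\Phi=\lambda\Phi\Theta$ gives
$$\Theta\Phi^m=\lambda_m\Phi^m\Theta,\qquad\lambda_m=\lambda\varphi(\lambda)\cdots\varphi^{m-1}(\lambda)=\frac{\theta(\varphi^m(t))}{\varphi^m(t)}\in\pi^m\mathcal R^{\rm int}.\tag{10}$$

**Lemma 5.1.** *In a $(\varphi,\nabla)$-module, $\Theta$ preserves every $M(s)$. Hence the $M_i$ and $N_i$ of Theorem A are $\Theta$-stable.*

*Proof.* Let $G$ be the matrix of $\Theta$, and take $r$ small enough that $G$ has entries in $\mathcal R^r$. By (10),
$$B_m\Theta v=\theta(B_mv)+\lambda_m\varphi^m(G)B_mv.$$
The operator $\theta$ does not increase any norm $|\cdot|_\rho$. In particular, $|\lambda_m|_{r_m}\le1$. Thus $\|\Theta v\|_m\le\max(1,|G|_r)\|v\|_m$. The second assertion follows from (9), the equality $N_1=M(s_1)$, and induction. ∎

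The next proposition is the analytic content of Tsuzuki's theorem. Let $\mathcal U$ be the group $I+p^3\mathrm M_n(\mathcal R^{\rm int})$. Call $G\in\mathrm M_n(\mathcal R^{\rm bd})$ *almost trivial* if
$$\inf_{U\in\mathcal U}|\theta U+GU|_0=0.$$
This implies $|G|_0\le p^{-3}$, because $|\theta U|_0\le p^{-3}$ and $|GU|_0=|G|_0$ for $U\in\mathcal U$.

**Proposition 5.2.** *If $G$ is almost trivial, then $\theta U+GU=0$ for some $U\in\mathcal U$.*

*Proof.* Choose $r>0$ such that $G$ has entries in $\mathcal R^r$ and $|G|_r\le p^{-1}$.

*Step 1: remove the exponents prime to $p$.* Let $P$ keep the terms whose exponent is divisible by $p$. On $\ker P$, the operator $\theta$ is bijective and preserves every norm $|\cdot|_\rho$.

Consider the matrices $X$ over $\mathcal R^r$ with $PX=0$, $|X|_0\le p^{-3}$ and $|X|_r\le p^{-1}$. They form a complete space for $\max(|\cdot|_0,|\cdot|_r)$. The map
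$$X\longmapsto\theta^{-1}\big(X\,P(G+GX)-(1-P)(G+GX)\big)$$
preserves this space and has Lipschitz constant at most $p^{-1}$. Let $X$ be its fixed point. Put $V=I+X\in\mathcal U$, and write $P(GV)=p\,G'(t^p)$. The fixed point equation becomes
$$\theta V+GV=V\cdot p\,G'(t^p).\tag{11}$$
Here $G'$ has entries in $\mathcal R^{\rm bd}\cap\mathcal R^{pr}$, and $|G'|_{pr}\le1$.

*Step 2: $G'$ satisfies the same hypotheses with a larger $r$.* Given $U\in\mathcal U$, define $U'\in\mathcal U$ by $U'(t^p)=P(V^{-1}U)$. By (11),
$$p\,(\theta U'+G'U')(t^p)=P\big(V^{-1}(\theta U+GU)\big).$$
So $G'$ is almost trivial, and hence $|G'|_0\le p^{-3}$. We claim that
$$|G'|_{r'}\le p^{-1}\qquad\text{for }r'=\max(2pr/3,\ pr-1).$$
At $2pr/3$, this follows by convexity from the bounds at $0$ and $pr$. Suppose $pr-1>0$. Passing from $pr$ to $pr-1$ divides the norm of each term of negative exponent by at least $p$. The other terms have norm at most $p^{-3}$. This proves the claim.

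*Step 3: iterate.* Starting with $G_0=G$ and $\rho_0=r$, we obtain matrices $G_j$ and $V_j=I+X_j$, and numbers
$$\rho_{j+1}=\max(2p\rho_j/3,\ p\rho_j-1).$$
Since $2p/3>1$, eventually $\rho_j>1$. Also $\rho_{j+1}-1\ge p(\rho_j-1)$. So there is $c>0$ with $\rho_j\ge cp^j$ for all $j$.

The matrix $X_j$ has no constant term, and $|X_j|_0,|X_j|_{\rho_j}\le1$. Treating positive and negative exponents separately gives, for $0<\rho<c$,
$$|X_j(t^{p^j})|_\rho\le\max\big(p^{-p^j\rho},\ p^{-p^j(c-\rho)}\big)\longrightarrow0.$$
Hence the products $U_j=V_0(t)V_1(t^p)\cdots V_{j-1}(t^{p^{j-1}})$ converge for all these norms to a matrix $U$ over $\mathcal R$. They converge coefficientwise, so $U\in\mathcal U$. By (11) and induction,
$$\theta U_j+GU_j=U_j\cdot p^jG_j(t^{p^j}).$$
The right side tends to $0$ coefficientwise. Therefore $\theta U+GU=0$. ∎

Since $\mathcal R^{\rm int}$ is henselian, its finite unramified extensions $S$ correspond to the finite separable extensions of $k((t))$. The derivation $\theta$ extends uniquely to $S$. So does $\varphi$, as a lift of the $q$-th power map. The relation $\theta\varphi=\lambda\varphi\theta$ persists because $S$ is étale.

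**Lemma 5.3.** *Proposition 5.2 holds with $S$ and $S[1/p]$ in place of $\mathcal R^{\rm int}$ and $\mathcal R^{\rm bd}$, where $|\cdot|_0$ now denotes the $p$-adic norm.*

*Proof.* First suppose $k$ is algebraically closed. Then $S$ is an integral Robba ring in another variable. We recall the proof of this standard fact (cf. [Ma]).

The residue field of $S$ is $k((u))$, of some degree $e$ over $k((t))$. Lift the expansion of $t$ to $f\in u^e\mathcal O[[u]]^\times$. Under $t\mapsto f$, the ring $\mathcal O[[u]]$ is free over $\mathcal O[[t]]$ with basis $1,\dots,u^{e-1}$. This remains true after inverting $t$ and completing $p$-adically. The ring $\mathcal R^{\rm int}$ consists of the sums
$$\sum_{j\ge0}p^jt^{-h(j+1)}x_j,\qquad x_j\in\mathcal O[[t]],$$
with $h$ a positive integer independent of $j$. The integral Robba ring $\mathcal R_u^{\rm int}$ in the variable $u$ has the same description with $x_j\in\mathcal O[[u]]$. So it is free over $\mathcal R^{\rm int}$ on $1,\dots,u^{e-1}$. It has uniformizer $\pi$ and residue field $k((u))$, and is therefore isomorphic to $S$.

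By the chain rule, $u\,d/du=g\theta$ with $g=uf'(u)/f\in S\setminus\{0\}$. Apply Proposition 5.2 to $gG$ in the variable $u$.

For general $k$, choose a complete discretely valued extension $K'/K$ with algebraically closed residue field. For example, complete the direct limit of $K$ under $\varphi$, and take the completed maximal unramified extension of the result. Let $\mathcal R'$ be the Robba ring over $K'$. Then $S'=S\otimes_{\mathcal R^{\rm int}}\mathcal R'^{\,\rm int}$ is a finite product of finite unramified extensions of $\mathcal R'^{\,\rm int}$. The first case gives $U'\in I+p^3\mathrm M_n(S')$ with $\theta U'+GU'=0$.

By Hahn–Banach there is a $K$-linear map $\tau:K'\to K$ of norm at most $1$ with $\tau(1)=1$. Applied to coefficients, it gives an $\mathcal R^{\rm int}$-linear retraction $\mathcal R'^{\,\rm int}\to\mathcal R^{\rm int}$ that commutes with $\theta$. Tensoring with $S$ gives an $S$-linear retraction $S'\to S$ that also commutes with $\theta$. The image of $U'$ is the required solution. ∎

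### Proof of Theorem B

Stability is Lemma 5.1. Fix $i$ and a pure basis of $N_i$. In this basis, $\Psi=p^{-b}\Phi^a$ has a matrix $C\in\mathrm{GL}_n(\mathcal R^{\rm int})$. A change of basis $U$ replaces $C$ by $U^{-1}C\varphi^a(U)$.

By Lang's theorem, we can arrange $C\equiv I\pmod\pi$ over a finite unramified extension. Suppose $C=I+\pi^jY$ with $j\ge1$. The change of basis $I+\pi^jX$ makes $C\equiv I\pmod{\pi^{j+1}}$, provided that
$$X-(\varphi^a(\pi)/\pi)^jX^{(q^a)}\equiv Y\pmod\pi.$$
This is a separable polynomial equation in each entry, so it has a solution over a further finite unramified extension. After finitely many steps we have $C\in I+p^3\mathrm M_n(S)$ for some $S$.

Let $G\in\mathrm M_n(S[1/p])$ be the matrix of $\Theta$ in this basis. Let $C_m\in I+p^3\mathrm M_n(S)$ be the matrix of $\Psi^m$. By (10),
$$\theta C_m+GC_m=\lambda_{am}\,C_m\,\varphi^{am}(G),$$
which tends to $0$ $p$-adically. So $G$ is almost trivial. Lemma 5.3 gives an invertible matrix $U$ with $\theta U+GU=0$. Its columns form a basis of $N_i\otimes S$ killed by $\Theta$.

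Finally, take one $S$ containing the extensions obtained for all $i$. The $(\varphi,\nabla)$-submodules $M_i\otimes_{\mathcal R^{\rm int}}S$ filter $M\otimes_{\mathcal R^{\rm int}}S$, and each successive quotient has a horizontal basis. Thus $M$ is quasi-unipotent. ∎
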